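# The compressible Euler equations in a cavity with a membrane wall, and the validity of acoustic boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an inviscid compressible gas in a bounded cavity $\Omega$, a part $\Gamma_1$ of whose wall is a membrane with mass density $\mu$ and tension $\sigma$. Formal linearization gives the wave equation with acoustic boundary conditions. We first prove that the nonlinear free boundary problem is locally well posed in Sobolev spaces, with vorticity and with no need of damping, when the gas slips along the wall more slowly than $c+\sqrt{\sigma/\mu}$. This threshold is sharp. We then justify the acoustic model for waves of amplitude $\varepsilon$ and times $o(1/\varepsilon)$, and show that the condition $\int_\Omega u_t=c^2\int_{\Gamma_1}v$ proposed by Mugnolo and Vitillaro selects exactly the flows with the equilibrium mass. When $\sigma=0$ the nonlinear problem is ill posed arbitrarily close to rest. Nevertheless we obtain the locally reacting model of Beale and Rosencrans as a limit in the regime $\varepsilon\lesssim\sigma^{1/4}\to0$. The exponent $1/4$ cannot be lowered without losing stability.

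## 1. Introduction and main results

### 1.1. Presentation of the problem and earlier work

The wave equation with acoustic boundary conditions is the system
$$
\begin{cases}
u_{tt}-c^2\Delta u=0&\text{in }\Omega,\\
Lv+\rho_0u_t=0,\quad \partial_\nu u=v_t&\text{on }\Gamma_1,\\
\partial_\nu u=0&\text{on }\Gamma_0,
\end{cases}\tag{1.1}
$$
where $Lv=\mu v_{tt}-\operatorname{div}_\Gamma(\sigma\nabla_\Gamma v)+\delta v_t+\kappa v$ and $\nu$ is the outward normal. Here $-\nabla u$ is the velocity of a gas, $\rho_0u_t$ is its excess pressure, and $v$ is the inward displacement of the wall.

Beale and Rosencrans [BR] introduced the locally reacting case $\sigma\equiv0$. Mugnolo and Vitillaro [MV] developed the theory for $\sigma>0$. On the basis of a formal linearization of the Euler equations, they proposed to add the condition
$$\int_\Omega u_t=c^2\int_{\Gamma_1}v.\tag{1.2}$$
Vitillaro [Vi] then compared the linear models rigorously with one another. The linearization itself has remained formal. Our purpose is to solve the nonlinear problem and to determine when (1.1) describes it.

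We make the following assumptions.

- **(A0)** $\Omega\subset\mathbb R^N$, $N\ge2$, is a bounded domain with $C^\infty$ boundary $\Gamma$, or $\Omega$ is the channel $\mathbb T^{N-1}\times(0,1)$. The boundary is the disjoint union of closed sets $\Gamma_0$ and $\Gamma_1\neq\emptyset$.
- **(A1)** $\mu,\sigma,\delta,\kappa\in C^\infty(\Gamma_1)$, with $\mu,\sigma>0$ and $\delta,\kappa\ge0$.
- **(A2)** The pressure law $P\in C^\infty(0,\infty)$ satisfies $P'>0$, and $c^2=P'(\rho_0)$.

We describe the gas by its velocity $V$ and its enthalpy $h=\int_{\rho_0}^\rho P'(r)r^{-1}dr$, which ranges over an open interval $\mathcal I$. We write $\rho=\varrho(h)$, $p(h)=P(\varrho(h))-P(\rho_0)$ and $c_h^2=P'(\varrho(h))$. The point $y\in\Gamma$ moves to $y-v(t,y)\nu(y)$, with $v=0$ on $\Gamma_0$. The displaced wall bounds a domain $\Omega_t$ with normal $n_t$. The problem is
$$
\begin{cases}
c_h^{-2}(\partial_t+V\cdot\nabla)h+\operatorname{div}V=0,\quad(\partial_t+V\cdot\nabla)V+\nabla h=0&\text{in }\Omega_t,\\
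(V+v_t\nu)\cdot n_t=0&\text{on }\Gamma,\\
Lv+p(h)\det(I-v\nabla\nu)=0&\text{on }\Gamma_1.
\end{cases}\tag{1.3}
$$
In the last two lines $h$, $V$ and $n_t$ are evaluated at the displaced point. The determinant is $\nu\cdot n_t$ times the ratio of the area elements. Thus the elastic law is that of [MV], while the fluid and the geometry are treated exactly.

For rigid walls, or walls with a prescribed motion, local existence is classical [Sc, S1]. Incompressible Euler flow under a plate is treated in [KT, AKT]. The closest work is that of Kukavica, Nečasová and Tuffaha [KNT], who prove a priori estimates for compressible flow in a channel under a fourth order plate with structural damping. A membrane has neither of these regularizing mechanisms, and its finite wave speed competes with the speed of the flow. For linear equations with constant coefficients, the critical speed $c+\sqrt{\sigma/\mu}$ is known in panel flutter [Mi, Ve], and Brambley [Br] showed that flow over a locally reacting wall is ill posed. We know of no earlier existence theorem for (1.3).

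### 1.2. Main results I: well-posedness

Fix $\ell>0$ such that $x=y-z\nu(y)$, with $y\in\Gamma$ and $|z|<3\ell$, are coordinates near $\Gamma$. Extend $\nu$ smoothly to $\overline\Omega$, independently of $z$ for $z\le2\ell$. Let $\chi_0$ be smooth, equal to $1$ near $0$, supported in $z<2\ell$, with $|\chi_0'|\le1/\ell$. For a fixed $\varsigma>0$ set
$$\psi=\Theta v:=\chi_0(z)\,e^{\varsigma^2z^2\Delta_\Gamma}v,\qquad \Psi=x-\psi\nu .$$
If $|v|<\ell$ and $\partial_z\psi>-1$, then $\Psi$ is a diffeomorphism of $\Omega$ onto $\Omega_t$. We pull $h$ and $V$ back by $\Psi$ and put
$$M=(\partial_j\Psi_i),\quad w=M^{-1}(V+\psi_t\nu),\quad D=\partial_t+w\cdot\nabla,\quad\nabla_M=M^{-T}\nabla .$$
Then (1.3) becomes
$$
\begin{cases}
c_h^{-2}Dh+\nabla_M\cdot V=0,\quad DV+\nabla_Mh=0&\text{in }\Omega,\\
w\cdot\nu=0&\text{on }\Gamma,\\
Lv+F=0,\quad F:=p(h)\det(I-\psi\nabla\nu)&\text{on }\Gamma_1.
\end{cases}\tag{1.4}
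$$

The state is $U=(h,V,v,v_t)$, and the phase spaces are
$$\mathcal X^m=H^m(\Omega)^{1+N}\times H^{m+1}(\Gamma_1)\times H^m(\Gamma_1).$$
Let $m_0=[N/2]+2$, the least integer larger than $N/2+1$. A solution is *of class* $\mathcal X^m$ if $\partial_t^jU\in L^\infty(0,T;\mathcal X^{m-j})$ for $j\le m$.

A datum $U_0=(h_0,V_0,v_0,v_1)\in\mathcal X^m$, $m\ge m_0$, is *admissible* if it satisfies two requirements:

- $h_0(\overline\Omega)\subset\mathcal I$, $|v_0|<\ell$ and $\partial_z\Theta v_0>-1$. The last inequality follows from the previous one when $\varsigma$ is chosen small.
- The compatibility conditions $\partial_t^j(w\cdot\nu)|_{t=0}=0$ hold on $\Gamma$ for $j<m$, time derivatives being computed from the equations.

A *smooth admissible* datum is one that is admissible for every $m$. Our only further hypothesis concerns the slip velocity at $t=0$:
$$\text{at each }y\in\Gamma_1\text{ there is }W\in T_y\Gamma\text{ with }\ \mu|W|^2<\sigma\ \text{ and }\ |M(W-w)|<c_h.\tag{1.5}$$
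It asks for an observer on the wall who is slower than the membrane waves and subsonic relative to the gas. If $v_0=0$ it reads $|V_{\rm tan}|<c_h+\sqrt{\sigma/\mu}$.

**Theorem 1.1 (Well-posedness).** *Assume (A0–2), let $m\ge m_0$, and let $U_*\in\mathcal X^m$ be admissible and satisfy (1.5). There are $T,C>0$ and a neighborhood of $U_*$ in $\mathcal X^m$ in which every admissible datum has a unique solution of class $\mathcal X^m$ on $[0,T]$. These solutions satisfy*
$$\|U(t)\|_{\mathcal X^m}\le C,\qquad\|U(t)-U'(t)\|_{\mathcal X^0}\le C\|U_0-U_0'\|_{\mathcal X^0}.$$
*Smooth admissible data give smooth solutions.*

The physical energy of the linearized problem is indefinite once the slip exceeds $\sqrt{\sigma/\mu}$. The proof replaces it by the energy seen by the observer $W$. Timelike multipliers are classical for wave equations, and Trakhinin's secondary symmetrization [Tr] is a related device. Here we apply the multiplier only to the gradient part of the velocity, so that vorticity costs no derivative.

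To test (1.5), take the channel with $\Gamma_1=\{x_N=1\}$ and constant coefficients. Every constant horizontal vector $\bar V$ gives a solution $\bar U=(0,\bar V,0,0)$. We call the problem *Hölder well posed at* $\bar U$ if there are $m\ge m_0$, $\theta>1/2$, $T>0$ and $C_0\ge1$ with the following property. For all $h_0\in C_c^\infty(\Omega)$ with $\|h_0\|_{H^m}\le1/C_0$, the datum $(h_0,\bar V,0,0)$ has a solution of class $\mathcal X^{m_0}$ such that
$$\sup_{0\le t\le T}\|U(t)-\bar U\|_{\mathcal X^{m_0}}\le C_0\|h_0\|_{H^m}^\theta.\tag{1.6}$$

**Theorem 1.2 (Sharpness).**

i) *If $\sigma>0$ and $N\ge3$, the problem is Hölder well posed at $\bar U$ if and only if $|\bar V|<c+\sqrt{\sigma/\mu}$.*

ii) *If $\sigma=0$, it is not Hölder well posed at $\bar U$ whenever $0<|\bar V|<c$.*

### 1.3. Main results II: the acoustic limit

To a real solution $(u,v)$ of (1.1) we associate $U^{\rm lin}=(u_t,-\nabla u,v,v_t)$. For long times we need the case singled out in [MV]:

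- **(A3)** $\kappa$ vanishes identically on at most one connected component of $\Gamma_1$.

**Theorem 1.3 (Non-locally reacting surfaces).** *Assume (A0–3) and let $m\ge m_0$. There are $\varepsilon_0,T_0,C>0$ such that the following statements hold.*

i) *Every admissible datum with $\|U_0\|_{\mathcal X^m}\le\varepsilon\le\varepsilon_0$ has a solution on $[0,T_0/\varepsilon]$, and $\|U(t)\|_{\mathcal X^m}\le C\varepsilon$.*

ii) *On this interval, for every finite energy solution of (1.1),*
$$\|U(t)-U^{\rm lin}(t)\|_{\mathcal X^0}\le C\|U_0-U^{\rm lin}(0)\|_{\mathcal X^0}+C\varepsilon^2(1+t).$$

iii) *For every smooth solution of (1.1) there are smooth admissible data $U_0^\varepsilon=\varepsilon U^{\rm lin}(0)+O(\varepsilon^2)$ in $\mathcal X^m$. They can be chosen so that the gas has mass exactly $\rho_0|\Omega|$ if and only if (1.2) holds.*

Hence (1.2) is a consequence of the nonlinear model. The solutions that it excludes describe a cavity filled with a different amount of gas.

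Theorem 1.2 ii) prevents the same approach when $\sigma=0$. However, a very small tension is enough. Below, $\|U\|_{H^k}$ measures all four components of $U$ in $H^k$.

**Theorem 1.4 (Locally reacting surfaces).** *Assume (A0–2) and replace $\sigma$ by $s\sigma$ in (1.4), where $0<s\le1$. Let $m>m_0$ and $T>0$. There are $\varepsilon_0,C>0$, independent of $s$, such that the following statements hold.*

i) *Every admissible datum with $\|U_0\|_{\mathcal X^m}\le\varepsilon\le\varepsilon_0s^{1/4}$ has a solution on $[0,T]$. These solutions satisfy $\|U(t)\|_{H^m}\le C\varepsilon$ and $\|U(t)-U'(t)\|_{L^2}\le C\|U_0-U_0'\|_{\mathcal X^0}$.*

ii) *For every smooth solution of (1.1) with $\sigma\equiv0$,*
$$\|U(t)-U^{\rm lin}(t)\|_{L^2}\le C\|U_0-U^{\rm lin}(0)\|_{L^2}+C\varepsilon(\varepsilon+s).$$
*Moreover, there are admissible data equal to $\varepsilon U^{\rm lin}(0)+O(\varepsilon^2+s\varepsilon)$ in $\mathcal X^m$.*

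iii) *In the channel, let $|\bar V|=s^b$ with $0<b<1/4$. For any fixed $m,\theta,T$ there is $c'>0$ such that the constant in (1.6) satisfies $C_0\ge\exp(c's^{b-1/4})$ for small $s$.*

By contrast, i) and interpolation give (1.6) with $C_0=O(s^{-1/4})$ when $m$ is large and $|\bar V|$ is a small multiple of $s^{1/4}$. Our optimality statements concern stability near uniform flows. We make no claim about other data that violate (1.5).

### 1.4. Organization of the paper

Section 2 collects preliminaries, and §3 contains the energy estimates. Theorem 1.1 is proved in §4, the acoustic limits in §5, and the negative results in §6.

## 2. Background and preliminaries

### 2.1. Notation and products

We write $\|\cdot\|$ for the $L^2$ norm on $\Omega$ or $\Gamma_1$, and $\partial$ for any space or time derivative. We set
$$[\![f]\!]_k=\sum_{j\le k}\|\partial_t^jf\|_{H^{k-j}}.$$
By the spectral theorem, $\Theta$ is bounded from $H^{r-1/2}(\Gamma)$ to $H^r(\Omega)$ for $r\ge0$. On $\Gamma$ we have $\psi=v$ and $\partial_\nu\psi=0$, hence $M\nu=\nu$.

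Put $Y=(h,V,\psi,\partial\psi)$. Then $M$, $w$, $c_h$, $F$ and
$$\beta:=\partial_hF=\varrho(h)\det(I-\psi\nabla\nu)>0$$
are smooth functions of $(x,Y)$, and they are constant when $Y=0$. The values of $Y$ will always stay in a fixed compact set on which these functions are defined.

Let $r_{m_0}=m_0-5/4$ and $r_m=m-2$ for $m>m_0$, so that $r_m>N/2$. We use the lower order norm
$$|Y|_m=\sum_{j<m}\|\partial_t^jY\|_{H^{r_m+1-j}}.$$
It controls $Y$ and $\partial Y$ in $L^\infty$, and equals $[\![Y]\!]_{m-1}$ if $m>m_0$. By interpolation,
$$|Y(t)-Y(0)|_{m_0}\le Ct^{1/4}\sup_{[0,t]}[\![Y]\!]_{m_0}.\tag{2.1}$$
The letter $K$ denotes constants that may depend on a bound for $\sup_{[0,t]}|Y|_m$.

Let $\mathcal R_j$ be the set of finite sums of terms
$$\Phi(x,Y)\,\partial^{\gamma_1}Y\cdots\partial^{\gamma_q}Y,\qquad q\ge1,\quad|\gamma_i|\le j,\quad\textstyle\sum|\gamma_i|\le j+1,$$
with $\Phi$ smooth. Such a sum is *quadratic* if $q\ge2$ in every term. Note that $\partial\mathcal R_j\subset\mathcal R_{j+1}$.

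**Lemma 2.1.** *Let $m\ge m_0$. Elements of $\mathcal R_m$ have $L^2$ norm at most $K[\![Y]\!]_m$, and elements of $\mathcal R_{m-1}$ have $L^2$ norm at most $K|Y|_m$. For quadratic elements both bounds gain a factor $|Y|_m$.*

*Proof.* Undifferentiated factors are bounded in $L^\infty$, so we may suppose that at least two factors are differentiated. Let their orders be $1+k_i$, with $k_1$ the largest, and put $r=r_m$. Recall that $H^{r-k}\cdot H^{r-k'}\subset H^{r-k-k'}$ for $k,k'\ge0$ with $k+k'\le r$.

In $\mathcal R_{m-1}$ we have $\sum k_i\le m-2\le r$, which gives the claim. In $\mathcal R_m$ we have $\sum k_i\le m-1$ and $k':=\sum_{i\ge2}k_i\le m-2$. The first factor lies in $H^{m-1-k_1}$ and the product of the others lies in $H^{r-k'}$. These exponents are nonnegative and their sum exceeds $N/2$, so the product is in $L^2$. ∎

### 2.2. Compatibility conditions

We adapt the procedure of Rauch and Massey [RM].

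**Lemma 2.2.** i) *Every admissible datum in $\mathcal X^m$ is a limit in $\mathcal X^m$ of smooth admissible data.*

ii) *Given a smooth solution of (1.1), there are smooth admissible data $\varepsilon U^{\rm lin}(0)+O(\varepsilon^2)$ in every $\mathcal X^m$. In the setting of Theorem 1.4 ii) the same holds with error $O(\varepsilon^2+s\varepsilon)$.*

*Proof.* Put $\mathcal C_j=\partial_t^j(w\cdot\nu)|_{t=0}$ on $\Gamma$, and $n=M^{-T}\nu$, so that $n\cdot\nu=1$. If $\mathcal C_0=0$, normal derivatives enter the equations on $\Gamma$ through
$$h_t=-c_h^2\,n\cdot\partial_\nu V+\dots,\qquad V_t=-n\,\partial_\nu h+\dots$$
Hence $\mathcal C_j=a_j\partial_\nu^jh_0+\dots$ for odd $j$, and $\mathcal C_j=a_j\,n\cdot\partial_\nu^jV_0+\dots$ for even $j$. Here $a_j\ne0$ is a smooth function of $(x,Y)$, and the dots contain only normal derivatives of $(h_0,V_0)$ of order less than $j$.

We can therefore cancel $\mathcal C_0,\mathcal C_1,\dots$ successively. At step $j$ we add to $h_0$, or to the component of $V_0$ along $\nu$, a function whose $j$-th normal derivative is $-\mathcal C_j/a_j$ and whose lower normal derivatives vanish.

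For i), start from any smooth approximation. For $j<m$, the product rules show that $\mathcal C_j$ is continuous from $\mathcal X^m$ to $H^{m-j-1/2}(\Gamma)$. A right inverse of the trace map then gives smooth corrections tending to zero in $H^m$. For $j\ge m$ use corrections $z^j\chi_0(z/\ell_j)g_j(y)$. Their $H^j$ norms tend to zero with $\ell_j$. The series can thus be made to converge in every Sobolev space, with sum as small as we wish in $H^m$.

For ii), the linear part of $\mathcal C_j$ vanishes at $U^{\rm lin}(0)$. By induction each $g_j$ is $O(\varepsilon^2)$ in every $C^k$. Use corrections of the second kind for all $j$, with $\ell_j$ independent of $\varepsilon$ and so small that the $j$-th one has $H^j$ norm at most $2^{-j}\varepsilon^2$. In the setting of Theorem 1.4 the linear part is $O(s)$, and $\varepsilon^2+s\varepsilon$ replaces $\varepsilon^2$. ∎

### 2.3. A linear existence theorem

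We use the following result; see [S2] and also [Gu].

**Theorem 2.3.** *Consider a linear symmetric hyperbolic system with smooth coefficients on $[0,T]\times\overline\Omega$. Suppose that its boundary matrix has constant rank on $[0,T]\times\Gamma$, and that the homogeneous boundary condition is smooth and maximally nonnegative. Then smooth data and sources, compatible to all orders, give a unique smooth solution.*

## 3. Energy estimates

Throughout, $J$ is either the identity or $e^{\Delta_\Gamma/n}$, $n\in\mathbb N$. These operators are self-adjoint and form a bounded family of pseudodifferential operators of order zero. Constants in this section do not depend on $n$.

### 3.1. The linearized problem

Let $w,M,\beta,c_*$ be Lipschitz on $[0,T]\times\overline\Omega$, with $w$ tangent to $\Gamma$, $M$ invertible and $\beta,c_*>0$. No relation among them is assumed. Consider
$$
\begin{cases}
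c_*^{-2}D\dot h+\nabla_M\cdot\dot V=f_0,\quad D\dot V+\nabla_M\dot h=f&\text{in }\Omega,\\
\nu\cdot M^{-1}\dot V=-DJ\dot v&\text{on }\Gamma,\\
L\dot v+J(\beta\dot h)=k&\text{on }\Gamma_1,
\end{cases}\tag{3.1}
$$
with $\dot v=0$ on $\Gamma_0$. Let $W$ be a smooth time-independent field on $\overline\Omega$, tangent to $\Gamma$, such that for some $\theta_0<1$
$$|M(W-w)|\le\theta_0c_*\ \text{ in }\Omega,\qquad\mu|W|^2\le\theta_0^2\sigma\ \text{ on }\Gamma_1.\tag{3.2}$$
Set
$$E=\|\dot h\|^2+\|\dot V\|^2+\|\dot v\|_{H^1}^2+\|\dot v_t\|^2,\qquad Q=\|f_0\|+\|f\|+\|k\|.$$
Let $\lambda(t)=\|w\|_\infty+\|\partial(w,M,\beta,c_*)\|_\infty$ if $W=0$, and let $\lambda(t)$ be this quantity plus $1$ otherwise.

**Lemma 3.1.** *If $(\dot h,\dot V)\in H^1$ and $\dot v\in H^2$ in space-time, then*
$$E(t)\le CE(0)+C\|\dot v(t)\|^2+C\int_0^t\big(\lambda E+QE^{1/2}\big).$$
*The constant depends only on $W$, $\theta_0$, and the Lipschitz norms of $w,M^{\pm1},\beta^{\pm1},c_*^{\pm1}$.*

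*Proof.* We write $\simeq$ for equality up to $O(\lambda E+QE^{1/2})$. Put
$$a=M^T\dot V,\quad\alpha=\beta c_*^{-2},\quad G=\beta M^{-1}M^{-T},\quad\dot\eta=J\dot v,\quad\Lambda=(W-w)\cdot\nabla.$$
Then
$$\alpha D\dot h+\operatorname{div}(Ga)=\tilde f_0,\qquad Da+\nabla\dot h=\tilde f,\qquad Ga\cdot\nu=-\beta D\dot\eta\ \text{ on }\Gamma,$$
where $\|\tilde f_0\|+\|\tilde f\|\le C(Q+\lambda E^{1/2})$. Since $w$ is tangent to $\Gamma$, we have $\frac d{dt}\int g=\int(Dg+g\operatorname{div}w)$ on $\Omega$, and the analogous formula on $\Gamma$.

**Step 1. The gradient part.** Write $a=\nabla\varphi+a_0$, where $\int_\Omega\varphi=0$ and $\int_\Omega Ga_0\cdot\nabla\chi=0$ for all $\chi\in H^1(\Omega)$. Then $\int G\nabla\varphi\cdot\nabla\varphi\le\int Ga\cdot a$. Elliptic regularity gives $\varphi\in H^2$ and $\varphi_t\in H^1$ for almost every $t$. We claim that
$$r:=D\varphi+\dot h\quad\text{satisfies}\quad\|r\|_{H^1}\le C(E^{1/2}+Q).\tag{3.3}$$
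Indeed, $\nabla r=\tilde f+[\nabla,D]\varphi-Da_0$. For a smooth time-independent $\chi$,
$$0=\frac d{dt}\int Ga_0\cdot\nabla\chi=\int GDa_0\cdot\nabla\chi+\int Ga_0\cdot\nabla(w\cdot\nabla\chi)+O(\|a_0\|\|\nabla\chi\|).$$
The second integral on the right vanishes. Hence $|\int GDa_0\cdot\nabla\chi|\le C\|a\|\|\nabla\chi\|$, and this extends to all $\chi\in H^1$. Taking $\chi=r$ bounds $\nabla r$. Finally $\int r=\int(w\cdot\nabla\varphi+\dot h)$, which proves (3.3).

**Step 2. Four identities.** The fluid energy $I_1=\frac12\int_\Omega(\alpha\dot h^2+Ga\cdot a)$ satisfies
$$I_1'\simeq-\int_\Gamma\dot h\,Ga\cdot\nu=\int_\Gamma\beta\dot h\,D\dot\eta.\tag{3.4}$$
Multiply the wall equation by $X\dot v$, where $X=\partial_t+W\cdot\nabla=D+\Lambda$. With
$$I_2=\int_{\Gamma_1}\Big(\tfrac12\big(\mu\dot v_t^2+\sigma|\nabla_\Gamma\dot v|^2+\kappa\dot v^2\big)+\mu\dot v_t\,W\cdot\nabla_\Gamma\dot v\Big)$$
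we get $I_2'+\int\delta\dot v_t^2\simeq-\int_\Gamma\beta\dot h\,JX\dot v$. Put $e=[J,W\cdot\nabla]\dot v$ and $\zeta=JX\dot v-D\dot\eta=\Lambda\dot\eta+e$. Then
$$(I_1+I_2)'+\int_{\Gamma_1}\delta\dot v_t^2\simeq-\int_\Gamma\beta\dot h\,\zeta.\tag{3.5}$$

The energy does not control the trace of $\dot h$, so the last term must be cancelled. Let $I_3=\int_\Omega\alpha\dot h\,\Lambda\varphi$. Using $\operatorname{div}(Ga)=\operatorname{div}(G\nabla\varphi)$, $Ga\cdot\nu=G\nabla\varphi\cdot\nu$ and (3.3), we find
$$I_3'\simeq-\int_\Omega\operatorname{div}(G\nabla\varphi)\Lambda\varphi+\int_\Omega\alpha\dot h\,\Lambda(r-\dot h)\simeq\int_\Gamma\beta D\dot\eta\,\Lambda\varphi.$$
Here $\int G\nabla\varphi\cdot\nabla\Lambda\varphi\simeq0$ and $\int\alpha\dot h\Lambda\dot h\simeq0$, because $\Lambda$ is tangent to $\Gamma$.

Lastly let $I_4=\int_\Gamma\beta\varphi\zeta$. An integration by parts on $\Gamma$ gives
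$$I_4'=-\int_\Gamma\beta\dot h\,\zeta-\int_\Gamma\beta D\dot\eta\,\Lambda\varphi+\mathcal B,$$
where
$$\mathcal B=\int_\Gamma\beta r\zeta+\int_\Gamma\varphi\Big(\beta[D,\Lambda]\dot\eta+\beta De+(D\beta+\beta\operatorname{div}_\Gamma w)\zeta-\operatorname{div}_\Gamma\big(\beta(W-w)\big)D\dot\eta\Big).\tag{3.6}$$
The operator $[J,W\cdot\nabla]$ is uniformly bounded on $L^2$ and $H^1$, and it vanishes if $W=0$. So $\mathcal B\simeq0$ by (3.3) and the trace theorem. Consequently $\mathcal E=I_1+I_2-I_3-I_4$ satisfies
$$\mathcal E'\le C(\lambda E+QE^{1/2}).$$

**Step 3. Coercivity.** By (3.2), $|I_3|\le\theta_0I_1$ and $I_2\ge\frac{1-\theta_0}2\int(\mu\dot v_t^2+\sigma|\nabla_\Gamma\dot v|^2)$. Moreover
$$|I_4|\le C\|\varphi\|_{H^{1/2}(\Gamma)}\|\dot v\|_{H^{1/2}}\le CE^{3/4}\|\dot v\|^{1/2}.$$
Thus $C^{-1}E-C\|\dot v\|^2\le\mathcal E\le CE$, and the lemma follows. ∎

### 3.2. Derivatives of the fluid equations

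Fix smooth fields $Z_1,\dots,Z_l$ on $\overline\Omega$ which are tangent to $\Gamma$, span $T\Gamma$ on $\Gamma$, and span $\mathbb R^N$ at interior points. Put $Z_0=\partial_t$. From now on $Z$ denotes a product of at most $m$ of these fields, and $\omega=\nabla_M\wedge V$.

**Lemma 3.2.** *Let $\eta$ be any smooth wall displacement and $\psi=\Theta\eta$. Let $(h,V)$ be a smooth solution of the first two lines of (1.4).*

i) *There are $g_Z,k_Z\in\mathcal R_{m-1}$ such that $\dot h=Zh$ and $\dot V=ZV+g_Z\nu$ solve the first line of (3.1) with $c_*=c_h$ and $f_0,f\in\mathcal R_m$, and*
$$\nu\cdot M^{-1}\dot V=-DZ\eta,\qquad ZF=\beta\dot h+k_Z\qquad\text{on }\Gamma.$$
*The term $k_Z$ is quadratic. The linear parts of $f_0,f,g_Z$ involve only $(h,V)$, and they vanish if $Z=\partial_t^j$.*

ii) *We have*
$$[\![\omega(t)]\!]_{m-1}^2\le C[\![\omega(0)]\!]_{m-1}^2+K\int_0^t|Y|_m[\![Y]\!]_m^2,\tag{3.7}$$
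$$[\![(h,V)]\!]_m\le K\Big(\sum_Z\|Z(h,V)\|+[\![\omega]\!]_{m-1}+|Y|_m\Big).\tag{3.8}$$

*Proof.* i) We have $M=I-\nu\otimes\nabla\psi-\psi\nabla\nu$. A derivative of $\psi$ of order at most $m$ is a derivative of $Y$ of order at most $m-1$. The chain rule therefore gives
$$Z(w\cdot\nu)=\nu\cdot M^{-1}(ZV+\nu\,DZ\psi)+g_Z,\qquad g_Z\in\mathcal R_{m-1}.$$
On $\Gamma$ the left side vanishes and $M^{-1}\nu=\nu$, which gives the boundary condition. The formula for $ZF$ follows in the same way. The sources $f_0,f$ consist of commutators of $Z$ with first order operators and of first derivatives of $g_Z\nu$, so they lie in $\mathcal R_m$.

The linear part of $F$ is $\rho_0h$, and that of $g_Z$ is $Z(\nu\cdot V)-\nu\cdot ZV$. The linear part of the interior equations has constant coefficients and does not contain $\psi$. This proves the remaining assertions.

ii) The momentum equation gives $D\omega=[D,\nabla_M\wedge]V$. Hence $D\partial^\gamma\omega$ is a quadratic element of $\mathcal R_m$ for $|\gamma|\le m-1$. Since $w$ is tangent to $\Gamma$, (3.7) follows.

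For (3.8) put $n=M^{-T}\nu$. In a collar of width $1/K$ we have $|w\cdot\nu|\le c_h|n|/2$. There the linear map
$$(h',V')\mapsto\big(c_h^{-2}(w\cdot\nu)h'+n\cdot V',\ (w\cdot\nu)V'+nh',\ n\wedge V'\big)$$
is injective. The equations and the definition of $\omega$ thus give
$$\partial_\nu(h,V)=\sum_{i=0}^lB_i(x,Y)Z_i(h,V)+B(x,Y)\omega$$
with smooth matrices $B_i,B$. Differentiate up to $m-1$ times and use induction on the number of normal derivatives. All commutators lie in $\mathcal R_{m-1}$. Outside the collar the $Z_i$ span all directions. ∎

### 3.3. The nonlinear estimate

Given a smooth function $v^a$, consider the first two lines of (1.4) together with
$$\psi=\Theta\eta,\qquad\eta=v^a+J\tilde v,\qquad L\tilde v+JR=0,\qquad R:=F+Lv^a.\tag{3.9}$$
For $J=I$ and $v^a=0$ this is (1.4). Put $\mathcal N_m=[\![(h,V)]\!]_m+[\![\tilde v]\!]_{m+1}$, so that $[\![Y]\!]_m\le C(1+\mathcal N_m)$.

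**Proposition 3.3.** *Let $m\ge m_0$. A smooth solution of this problem for which (3.2) holds with $c_*=c_h$ satisfies, for $t\le1$,*
$$\mathcal N_m(t)^2\le K\Big(1+\mathcal N_m(0)^2+\int_0^t\mathcal N_m^2\Big),\tag{3.10}$$
*where $K$ depends on $v^a$ but not on $n$.*

*Proof.* Put $\dot v=Z\tilde v$ and $e_Z=Z\eta-J\dot v=Zv^a+[Z,J]\tilde v$. The commutator has order at most $m-1$, uniformly in $n$. Hence $[\![e_Z]\!]_j\le C(1+[\![\tilde v]\!]_{m-1+j})$ for $j=1,2$.

The triple $\dot h=Zh$, $\dot V=ZV+(g_Z+D\Theta e_Z)\nu$, $\dot v$ solves (3.1) with
$$k=[L,Z]\tilde v-[Z,J]R-J(k_Z+ZLv^a).$$
Lemma 2.1 and the trace theorem give $Q\le K(1+\mathcal N_m)$. Moreover
$$\|\dot V-ZV\|+\|\dot v\|\le K(1+[\![\tilde v]\!]_m),\qquad[\![\tilde v(t)]\!]_m\le\mathcal N_m(0)+\int_0^t\mathcal N_m.$$
Apply Lemma 3.1, sum over $Z$, and use (3.7)–(3.8). ∎

We shall use (3.10) as follows. Suppose that $|Y(t)-Y(0)|_{m_0}\le d$ on an interval $[0,t_1]\subset[0,1]$, where $d$ is so small that (3.2) and the admissibility inequalities persist. Grönwall's lemma bounds $\mathcal N_{m_0}$ there. By induction it bounds every $\mathcal N_m$, since $|Y|_m=[\![Y]\!]_{m-1}$ for $m>m_0$. By (2.1), the value $d$ cannot be reached before a positive time which depends only on $d$ and on the bound for $\mathcal N_{m_0}$.

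## 4. Well-posedness

Condition (1.5) provides a field $W$ satisfying (3.2) at $t=0$. Indeed, the strict inequalities are open and convex in $W$, and away from $\Gamma_1$ they hold for $W=w$. Local smooth choices can therefore be glued by a partition of unity. After increasing $\theta_0$, (3.2) persists under small uniform changes of $w$, $M$ and $c_*$.

**Proposition 4.1.** *A smooth admissible datum satisfying (1.5) has a smooth solution on some time interval.*

*Proof.* **Step 1. A delayed problem.** The equations determine formal Taylor series at $t=0$ for $h,w,v$. By Borel's lemma choose smooth functions $h^a,w^a,v^a$ with these series. The compatibility conditions allow us to take $w^a$ tangent to $\Gamma$.

Fix $J=e^{\Delta_\Gamma/n}$ and a small $\tau>0$. Functions that vanish to infinite order at $t=0$ are extended by zero to $t<0$. Put
$$h^\tau(t)=h^a(t)+(h-h^a)(t-\tau),\qquad w^\tau(t)=w^a(t)+(w-w^a)(t-\tau).$$
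We modify the problem of §3.3 in two ways. In the interior equations we replace $c_h$ by $c_{h^\tau}$ and $D$ by $\partial_t+w^\tau\cdot\nabla$. The wall equation becomes
$$L\tilde v=-JR(t-\tau),\qquad\tilde v(0)=\tilde v_t(0)=0.\tag{4.1}$$
The definition of $w$ and the condition $w\cdot\nu=0$ are unchanged.

On each successive interval of length $\tau$, the functions $h^\tau,w^\tau,\eta$ are already known. The equations for $(h,w)$ are then linear and symmetric hyperbolic, with principal part
$$c_{h^\tau}^{-2}(\partial_t+w^\tau\cdot\nabla)h+\operatorname{div}w,\qquad M^TM(\partial_t+w^\tau\cdot\nabla)w+\nabla h.$$
Since $w^\tau$ is tangent to $\Gamma$, the boundary matrix has rank two and quadratic form $2h\,w\cdot\nu$. So Theorem 2.3 applies. On the first interval the solution has the formal Taylor series above. Hence $h-h^a$, $w-w^a$ and $R$ vanish to infinite order at $t=0$, and the delayed functions are smooth. The construction can be continued as long as $|Y(t)-Y(0)|_{m_0}\le d$.

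**Step 2. Bounds independent of $\tau$.** We claim that (3.10) holds for $\mathcal N_m^*(t)=\sup_{[0,t]}\mathcal N_m$, with $K$ depending on $n$ but not on $\tau$.

Since $R$ is bounded and $J$ is smoothing, (4.1) bounds $\tilde v,\tilde v_t,\tilde v_{tt}$ in every $H^k(\Gamma_1)$. Using (4.1) repeatedly, each derivative of $\tilde v$ of order at most $m+1$ takes the form
$$\mathcal P(\tilde v,\tilde v_t)+\sum_{j<m}S_j\partial_t^jR(t-\tau),\tag{4.2}$$
where $\mathcal P$ is a spatial differential operator and the $S_j$ are smoothing operators on $\Gamma_1$.

Let $F^a$ be $F$ evaluated at $(h^a,\Theta v^a)$. Then $R$ is the trace on $\Gamma_1$ of
$$\tilde R=F-F^a+\Theta(F^a|_{\Gamma_1}+Lv^a).$$
This function vanishes to infinite order at $t=0$, and satisfies $[\![\tilde R]\!]_{m-1}\le K$ and $[\![\tilde R]\!]_m\le K(1+\mathcal N_m)$. The inequality $\|g\|_{L^2(\Gamma)}^2\le C\|g\|\|g\|_{H^1}$ now gives
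$$[\![\tilde v]\!]_{m+1}\le K(1+\mathcal N_m^*)^{1/2}.\tag{4.3}$$

Extend (4.2) to $\Omega$ as $\Theta\mathcal P(\tilde v,\tilde v_t)+\chi_0(z)\sum S_j\partial_t^j\tilde R(t-\tau)$, where $S_j$ acts in $y$ for each $z$. In this way we obtain an extension $G_Z$ of $DZ\eta$ with
$$\|G_Z\|\le K,\qquad[\![G_Z]\!]_1\le K(1+\mathcal N_m^*).$$

The proof of Lemma 3.2 applies to the delayed equations once $h^\tau,w^\tau$ are included among the components of $Y$. Their norms are controlled by those of $Y$ at earlier times. The field $\dot V=ZV+(g_Z+G_Z)\nu$ satisfies $\nu\cdot M^{-1}\dot V=0$ on $\Gamma$. So the fluid energy identity (3.4) has no boundary term, and its sources are bounded by $K(1+\mathcal N_m^*)$. Together with (3.7), (3.8) and (4.3), this proves the claim.

**Step 3. Passage to the limit.** Let $T_\tau$ be the first time at which $|Y(t)-Y(0)|_{m_0}=d$, or $1$ if there is no such time before $1$. By Step 2, all derivatives are bounded on $[0,T_\tau]$ uniformly in $\tau$, and $T_\tau$ is bounded below.

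Along a sequence $\tau\to0$ we have $T_\tau\to T^n>0$, and the solutions converge to a smooth solution of the problem of §3.3 on $[0,T^n]$. By equicontinuity, either $T^n=1$ or the limit reaches the value $d$ at $T^n$. Proposition 3.3 then bounds $T^n$ from below, and all derivatives from above, independently of $n$. Along a sequence $n\to\infty$ we obtain a smooth solution of (1.4) with $v=v^a+\tilde v$. ∎

*Proof of Theorem 1.1.* Fix $W$ for $U_*$, and consider first smooth admissible data near $U_*$. Proposition 3.3, with $J=I$ and $v^a=0$, gives a common $T>0$ before which (3.2) persists and all derivatives stay bounded. A smooth solution on $[0,t_1)$, $t_1<T$, therefore extends smoothly to $t_1$, and Proposition 4.1 continues it. So the solutions exist on $[0,T]$, with a common bound for $\mathcal N_m$.

Next let $U,U'$ be solutions of class $\mathcal X^m$ such that $Y$ and $Y'$ stay uniformly close to the value given by $U_*$. Since $V=D\Psi$, we have
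$$V-V'=D(\Psi-\Psi')+M'(w-w').$$
Hence
$$\dot h=h-h',\qquad\dot V=V-V'+(\psi-\psi')(w\cdot\nabla)\nu,\qquad\dot v=v-v'$$
solve (3.1) with $J=I$. The coefficients are $w$, $M'$, $c_h$, and $\det(I-\psi\nabla\nu)\int_0^1\varrho(h'+r\dot h)\,dr$ in place of $\beta$. The sources satisfy
$$Q\le C\big(|Y|_{m_0}+|Y'|_{m_0}\big)\|Y-Y'\|+C\|\dot v\|\le CE^{1/2}.\tag{4.4}$$
Lemma 3.1, the bound $\|\dot v(t)\|\le\|\dot v(0)\|+\int_0^tE^{1/2}$ and Grönwall's lemma give the Lipschitz estimate. Uniqueness follows by continuity in time.

Finally, approximate a general admissible datum by Lemma 2.2 i). The corresponding solutions are bounded in the class $\mathcal X^m$ and converge in $C([0,T];\mathcal X^0)$. By interpolation and weak compactness, the limit is a solution of class $\mathcal X^m$. ∎

## 5. The acoustic limit

In this section $W=0$, $J=I$ and $v^a=0$. By the continuation and approximation arguments just given, it suffices to prove a priori bounds for small smooth solutions.

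Let $g=\nu\cdot V+\psi_t-w\cdot\nu$, which is quadratic in $Y$. Then (1.4) reads
$$c^{-2}h_t+\operatorname{div}V=q_0,\quad V_t+\nabla h=q,\quad(\nu\cdot V+v_t)|_\Gamma=g,\quad Lv+\rho_0h=q_1.\tag{5.1}$$
Here $q_0,q\in\mathcal R_1$ and $q_1=\rho_0h-F$ are also quadratic.

*Proof of Theorem 1.3.* Put $B(t)=\sup_{[0,t]}\mathcal N_m$. By the equations, $B(0)\le C\varepsilon$.

**Step 1. Comparison.** Replace $V$ by $V-g\nu$ and subtract $U^{\rm lin}$. The difference $(\dot h,\dot V,\dot v)$ solves (5.1) with $g=0$ and sources that are $O(B^2)$ in $L^2$. Hence both
$$\Big(\rho_0c^{-2}\|\dot h\|^2+\rho_0\|\dot V\|^2+\int_{\Gamma_1}\big(\mu\dot v_t^2+\sigma|\nabla_\Gamma\dot v|^2+\kappa\dot v^2\big)\Big)^{1/2}\quad\text{and}\quad\Big|\int_\Omega\dot h-c^2\int_{\Gamma_1}\dot v\Big|$$
grow at rate at most $CB^2$. By (A3) and compactness,
$$\|\dot v\|\le C\Big(\|\nabla_\Gamma\dot v\|+\|\sqrt\kappa\,\dot v\|+\Big|\int_{\Gamma_1}\dot v\Big|\Big).$$
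Therefore
$$\|U(t)-U^{\rm lin}(t)\|_{\mathcal X^0}\le C\|U_0-U^{\rm lin}(0)\|_{\mathcal X^0}+C(1+t)B^2.\tag{5.2}$$
The computation is valid for strong solutions of (1.1), and these are dense among finite energy solutions [MV, Chapter 4].

**Step 2. The lifespan.** Apply Lemmas 3.1 and 3.2 with $Z=\partial_t^j$, $j\le m$, and call $E_j$ the corresponding energy. All remainders are quadratic and $[L,Z]=0$, so $\lambda\le CB$ and $Q\le CB^2$. Thus
$$E_j\le C\big(\varepsilon^2+\|\partial_t^jv\|^2+tB^3\big).$$
For $j\ge1$ we have $\|\partial_t^jv\|^2\le E_{j-1}$. For $j=0$ we use (5.2) with $U^{\rm lin}=0$. Together with (3.7), this gives
$$\sum_{j\le m}\|\partial_t^jU\|_{\mathcal X^0}+[\![\nabla\wedge V]\!]_{m-1}\le CH,\qquad H:=\varepsilon+(1+t)B^2+(tB^3)^{1/2}.$$
For $j<m$, we apply to (5.1) the usual div–curl estimate and elliptic regularity on $\Gamma_1$:
$$
\begin{aligned}
\|\partial_t^j(h,V)\|_{H^{m-j}}&\le C\|\partial_t^{j+1}U\|_{\mathcal X^{m-j-1}}+CH,\\
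\|\partial_t^jv\|_{H^{m+1-j}}&\le C\|\partial_t^{j+1}U\|_{\mathcal X^{m-j-1}}+C\|\partial_t^jh\|_{H^{m-j}}+CH.
\end{aligned}
$$
Descending induction on $j$ yields $B\le CH$. If $\varepsilon_0$ and $T_0$ are small, a continuity argument gives $B\le2C\varepsilon$ on $[0,T_0/\varepsilon]$. This proves i), and (5.2) then proves ii).

**Step 3. The mass.** Lemma 2.2 ii) provides the data in iii). We have $\varrho'(0)=\rho_0c^{-2}$, and the volume of $\Omega_t$ is $|\Omega|-\int_{\Gamma_1}v+O(\|v\|_\infty^2)$. So any data $\varepsilon U^{\rm lin}(0)+O(\varepsilon^2)$ have mass
$$\int_\Omega\varrho(h_0)\det M=\rho_0|\Omega|+\frac{\varepsilon\rho_0}{c^2}\Big(\int_\Omega u_t-c^2\int_{\Gamma_1}v\Big)+O(\varepsilon^2).$$
The expression in parentheses is independent of time, so (1.2) is necessary. If (1.2) holds, we remove the remaining error by adding to $h_0$ an $O(\varepsilon^2)$ multiple of a fixed nonnegative bump function supported in $\Omega$. This does not affect compatibility. ∎

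*Proof of Theorem 1.4 i)–ii).* We use the weighted norm
$$\mathcal M=[\![(h,V)]\!]_m+[\![v]\!]_m+[\![v_t]\!]_m+s^{1/2}[\![v]\!]_{m+1},$$
for which $\mathcal M(0)\le C\varepsilon$. The exponent $1/4$ comes from the interpolation inequality
$$\|f\|_{H^{k+1/2}}\le Cs^{-1/4}\big(\|f\|_{H^k}+s^{1/2}\|f\|_{H^{k+1}}\big).\tag{5.3}$$
Since $\Theta$ gains half a derivative and $m>m_0$,
$$[\![Y]\!]_m\le Cs^{-1/4}\mathcal M,\qquad|Y|_m+[\![Y_t]\!]_{m-1}\le C\mathcal M.$$

Suppose that $\mathcal M\le\varepsilon_1s^{1/4}$, where $\varepsilon_1$ is small and independent of $s$. By Lemma 2.1, quadratic elements of $\mathcal R_m$ are then $O(\mathcal M)$ in $L^2$. In particular $[\![w]\!]_m\le C\mathcal M$, because the linear part of $w$ is $V+\psi_t\nu$. As $m>N/2+2$, the derivatives of $w$ of order at most two are $O(\mathcal M)$ in $L^\infty$, and those of $\beta$ are bounded.

We claim that Lemma 3.1 holds uniformly in $s$, with $\lambda$ replaced by $1$ and $E$ replaced by
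$$E_s=\|\dot h\|^2+\|\dot V\|^2+\|\dot v\|^2+\|\dot v_t\|^2+s\|\nabla_\Gamma\dot v\|^2.$$
Since $W=0$, the identity for $I_2$ has no error term other than $\int k\dot v_t$, and $e=0$. In the other estimates $\nabla_\Gamma\dot v$ occurs only in $I_4$ and in (3.6). It occurs there in integrals $\int_\Gamma\chi\,\mathbf b\cdot\nabla_\Gamma\dot v$, where $\chi\in\{\varphi,r\}$ and every term of $\mathbf b$ contains a factor $w$ or $\partial w$. Thus $\mathbf b$ has Lipschitz norm $O(\mathcal M)$. By (5.3), each such integral is at most
$$C\mathcal M\|\chi\|_{H^1(\Omega)}\|\dot v\|_{H^{1/2}}\le C\varepsilon_1\|\chi\|_{H^1(\Omega)}E_s^{1/2}.$$
This bounds $\mathcal B$ and, for small $\varepsilon_1$, preserves coercivity. The claim follows.

Now apply Lemma 3.2 with every $Z$. The linear remainders involve only $(h,V)$, and $\|[L,Z]v\|\le C\mathcal M$, so $Q\le C\mathcal M$. The lower order terms $|Y|_m$ and $[\![v]\!]_m$ are at most $C\mathcal M(0)+C\int_0^t\mathcal M$. With (3.7)–(3.8) we obtain
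$$\mathcal M(t)^2\le C\varepsilon^2+C\int_0^t\mathcal M^2,\qquad t\le T.$$
Hence $\mathcal M\le C\varepsilon$, which closes the bootstrap if $\varepsilon_0$ is small.

For two solutions, (5.3) gives $\|Y-Y'\|\le Cs^{-1/4}E_s^{1/2}$. The first inequality in (4.4) then gives $Q\le CE_s^{1/2}$, and i) follows.

For ii), move the term $s\operatorname{div}_\Gamma(\sigma\nabla_\Gamma v)$, which is $O(s\varepsilon)$ in $L^2$, to the right side of (5.1). Replace $V$ by $V-g\nu$. The other sources are then $O(|Y|_m^2)=O(\varepsilon^2)$. Apply the energy identity with $\sigma=0$ to the difference, and bound $\|\dot v\|$ by integrating $\dot v_t$. The data are given by Lemma 2.2 ii). ∎

## 6. Optimality of the thresholds

We work in the channel, with $\mathbb T=\mathbb R/2\pi\mathbb Z$, $z=1-x_N$ and $\sigma\ge0$. For $\xi\in\mathbb Z^{N-1}$ and $\lambda\in\mathbb C$ we now write
$$k=|\xi|,\quad\varpi=\lambda+i\bar V\cdot\xi,\quad\gamma^2=k^2+\varpi^2/c^2,\quad\mathfrak q=\mu\lambda^2+\delta\lambda+\sigma k^2+\kappa.$$
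The dispersion relation is
$$\mathfrak q\,\gamma\tanh\gamma+\rho_0\varpi^2=0.\tag{6.1}$$

**Lemma 6.1.** *Consider a sequence of solutions of (6.1), with $\bar V$ and $\sigma$ bounded, such that*
$$k\to\infty,\quad\operatorname{Re}\lambda\ge1,\quad|\lambda|\le Ck,\quad\operatorname{Re}\gamma\to\infty,\quad\operatorname{Im}\gamma=o(k).$$
*If (1.6) holds with fixed $m,\theta,T$, then eventually $T\operatorname{Re}\lambda\le C\log(C_0k)$, with $C$ independent of $C_0$.*

*Proof.* Let $\Phi=e^{-i\xi\cdot y}\cosh(\gamma x_N)/\cosh\gamma$. Then $\Delta\Phi=c^{-2}\varpi^2\Phi$, $\partial_\nu\Phi=0$ on $\Gamma_0$, $|\Phi|\le C$ and $|\nabla\Phi|\le Ck$.

Consider a solution for which $d:=\sup_t\|U-\bar U\|_{\mathcal X^{m_0}}$ is small. Put
$$\hat v=\int_{\Gamma_1}v\Phi,\quad\hat h=\int_{\Gamma_1}h\Phi,\quad A_1=c^{-2}\int_\Omega h\Phi-\hat v,\quad A_2=\int_\Omega(V-\bar V)\cdot\nabla\Phi.$$
On $\Gamma_1$ we have $V_N=-(\partial_t+\bar V\cdot\nabla)v+O(d^2)$. Expanding the other equations at $\bar U$ and integrating by parts, we obtain
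$$
\begin{aligned}
(\partial_t+i\bar V\cdot\xi)A_1&=A_2+O(d^2),\\
(\partial_t+i\bar V\cdot\xi)A_2&=\varpi^2(A_1+\hat v)-\hat h\,\gamma\tanh\gamma+O(kd^2),\\
(\partial_t-\lambda)\big(\mu\hat v_t+(\mu\lambda+\delta)\hat v\big)&=-\rho_0\hat h-\mathfrak q\hat v+O(d^2).
\end{aligned}
$$
By (6.1), the function
$$\mathcal L=\rho_0(A_2+\varpi A_1)-\big(\mu\hat v_t+(\mu\lambda+\delta)\hat v\big)\gamma\tanh\gamma$$
satisfies $|\mathcal L'-\lambda\mathcal L|\le Ckd^2$. Also $|\mathcal L|\le Ck^2d$.

Take $h_0=a\chi(kz)\cos(\xi\cdot y)$, where $a>0$ and $\chi\in C_c^\infty(1,2)$ is nonnegative and nonzero. On its support $e^{i\xi\cdot y}\Phi=e^{-\gamma z}+o(1)$, and the real part of this function is bounded below by a positive constant. Since $|\varpi|\ge1$, it follows that $|\mathcal L(0)|\ge a/(Ck)$.

By (1.6), $d\le CC_0(ak^m)^\theta$. Choose $a=(C_0k)^{-j}$, with $j$ large and depending only on $m$ and $\theta$. Since $2\theta>1$, we then have $d\to0$ and $kd^2=o(a/k)$. Duhamel's formula gives
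$$\frac a{2Ck}\,e^{T\operatorname{Re}\lambda}\le|\mathcal L(T)|\le Ck^2,$$
which is the assertion. ∎

*Proof of Theorem 1.2 and of Theorem 1.4 iii).* Put $c_\Gamma=\sqrt{\sigma/\mu}$. If $\sigma>0$ and $|\bar V|<c+c_\Gamma$, apply Theorem 1.1 with $U_*=\bar U$ and $m>2m_0$. Interpolation gives (1.6) with $\theta=1-m_0/m$.

Now let $\sigma>0$, $N\ge3$ and $|\bar V|\ge c+c_\Gamma$. There is a horizontal unit vector $e$ with $\bar V\cdot e=c+c_\Gamma$. Let $\xi\to\infty$ at bounded distance from the ray $\mathbb R_+e$, so that $\bar V\cdot\xi=(c+c_\Gamma)k+O(1)$. Set
$$\lambda=-ic_\Gamma k-\tfrac{ic}2\,g^2k^{1/3},\qquad\operatorname{Re}g>0.$$
Locally uniformly in $g$,
$$\varpi^2=-c^2k^2+o(k^2),\qquad\gamma=k^{2/3}(g+o(1)),\qquad\mathfrak q=-\mu c_\Gamma c\,g^2k^{4/3}+O(k).$$
So the left side of (6.1), divided by $k^2$, converges to $-\mu c_\Gamma c\,g^3-\rho_0c^2$. This polynomial has a simple root with argument $\pi/3$, and at that root $\operatorname{Re}(-ig^2)>0$. By Hurwitz's theorem, (6.1) has solutions with $\operatorname{Re}\lambda\ge k^{1/3}/C$. Lemma 6.1 then excludes (1.6), which proves Theorem 1.2 i).

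For the two remaining statements, take $\xi$ at bounded distance from $\mathbb R_+\bar V$ and set $\lambda=|\bar V|k^{1/2}g$. In Theorem 1.2 ii) we let $k\to\infty$. In Theorem 1.4 iii) we let $s\to0$ with $k=s^{-1/2}+O(1)$. In both cases $|\bar V|^2k\to\infty$, and the tension term in $\mathfrak q$ is $o(|\bar V|^2k)$. Hence
$$\varpi=i|\bar V|k(1+o(1)),\qquad\gamma=k(\gamma_0+o(1)),\qquad\mathfrak q=|\bar V|^2k(\mu g^2+o(1)),$$
where $\gamma_0=\lim(1-|\bar V|^2/c^2)^{1/2}>0$.

The limiting equation is $\mu\gamma_0g^2=\rho_0$, which has a simple positive root. So (6.1) has solutions with $\operatorname{Re}\lambda\ge|\bar V|k^{1/2}/C$. For $\sigma=0$, Lemma 6.1 excludes (1.6). For $|\bar V|=s^b$ it gives $s^{b-1/4}\le C\log(C_0/s)$, which proves Theorem 1.4 iii). ∎
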